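\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\title{A short proof of fast growth of the number of periodic points\\
 for area-preserving surface maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\cB{{\mathcal B}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\vphi{\varphi}
\def\del{\partial}
\def\eps{\varepsilon}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Asaoka.
The first states that arbitrarily fast growth of the number of periodic points
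is locally dense among real-analytic Hamiltonian diffeomorphisms of the torus.
We obtain it from one Baire argument in a Banach space of perturbations
that all preserve the same circle.
The second states that such growth is locally typical
among smooth area-preserving diffeomorphisms of a closed surface.
We prove it without KAM theory.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
This article concerns the rate at which the number of periodic points
of a surface map can grow with the period.
Artin and Mazur \cite{AM} showed that, for a dense set of smooth maps,
the number of isolated periodic points grows at most exponentially.
Kaloshin \cite{Ka} showed that in Newhouse domains a generic map
violates any bound given in advance.
Asaoka \cite{As} found arbitrarily fast growth in two more rigid situations:
for real-analytic maps, and for almost every member
of a generic family of smooth area-preserving maps.
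Berger \cite{Be} then treated generic families of finitely smooth maps
that need not be conservative.
Our purpose is to simplify the proofs of the two main theorems of \cite{As}.

Let $f$ be an area-preserving diffeomorphism of an oriented surface.
A point $z$ of least period $n$ is {\it hyperbolic} if $|\tr Df^n_z|>2$,
{\it elliptic} if $|\tr Df^n_z|<2$, and {\it non-degenerate} in either case.
Write $\Per_h(f,n)$ and $\Per_e(f,n)$ for the sets of hyperbolic
and of elliptic points of least period $n$.
Given a sequence $(\gamma_n)_{n \geq 1}$ of positive integers,
we consider the condition
\begin{equation}
\label{eqn:fast}
 \limsup_{n \to \infty}
 \frac{\min\{\#\Per_h(f,n),\#\Per_e(f,n)\}}{\gamma_n}=\infty.
\end{equation}
Put $S^1=\RR/\ZZ$ and give $\TT^2=S^1 \times S^1$ the area form $dx \wedge dy$.
Let $\Ham^\omega(\TT^2)$ be the group generated by the time-one maps
of real-analytic time-dependent Hamiltonians on $\TT^2$.
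It carries the $C^\omega$ topology recalled in Section \ref{subsec:topology}.

\begin{thm}[{\cite[Theorem 1.1]{As}}]
\label{thm:main analytic}
There is a non-empty open set $\cU_* \subset \Ham^\omega(\TT^2)$
with the following property.
For every sequence $(\gamma_n)_{n \geq 1}$,
the maps that satisfy \eqref{eqn:fast}
and have only non-degenerate periodic points are dense in $\cU_*$.
\end{thm}

For the second theorem, let $\Sigma$ be a closed surface
with a smooth area form $\Omega$, and let $\Diff^\infty_\Omega(\Sigma)$
be its group of $C^\infty$ area-preserving diffeomorphisms.
A {\it family} $(f_\mu)_{\mu \in \Delta}$ is parametrized by a closed unit disk
$\Delta$ of any finite dimension, and is $C^\infty$ jointly in the point and
the parameter. Maps and families carry the $C^\infty$ topology.

\begin{thm}[{\cite[Theorem 1.2]{As}}]
\label{thm:main smooth}
There is a non-empty open set $\cU \subset \Diff^\infty_\Omega(\Sigma)$
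with the following property.
For every $(\gamma_n)_{n \geq 1}$ and every $\Delta$,
a generic family $(f_\mu)_{\mu \in \Delta}$ in $\cU$
satisfies \eqref{eqn:fast} for Lebesgue almost every $\mu$.
\end{thm}

In \cite{As}, the rotation on a KAM circle is made rational,
and the circle is then broken into many periodic orbits.
To repeat this, one must recover a circle by the KAM theorem.
In the real-analytic case this happens infinitely often,
and the complex domains of the maps and of the circles
have to be controlled along the whole induction.

Our main observation is that {\it the circle never has to be broken}.
If its rotation number is slightly off a rational number $p/q$,
then periodic points appear beside it,
one for each non-degenerate critical point of the twist
averaged over the rotation by $1/q$.
The twist is a function of one variable that we can change freely
while keeping the circle.
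So all perturbations can be taken in one Banach space,
and Baire's theorem replaces the induction.
This argument involves no small divisors and no loss of domain.
The KAM theorem is used only to see that $\cU_*$ is open.
For Theorem \ref{thm:main smooth} it is not needed at all:
a set of parameters of small measure may be discarded,
so a Birkhoff normal form of finite order is enough.\footnote{
Using KAM circles that depend on parameters, \cite[Theorem 2.1]{As}
also replaces `almost every $\mu$' by `every $\mu$'.
This refinement is not part of the two theorems above,
and we do not reprove it.}

Several ingredients come from earlier work.
The plan of passing to a rational rotation number before choosing
the number of periodic points is Asaoka's.
So is the change of variables in Section \ref{subsec:KAM},
and the trace computation in Section \ref{sec:smooth} is a variant of his.
Averaging at a resonance goes back to Poincar\'e.
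Zehnder \cite{Ze} combined resonant perturbations with Baire's theorem
for analytic maps near an elliptic point,
and analytic perturbations that keep an invariant torus are used
in \cite{FPSS} to produce instability.
Cutting off the remainder of a normal form is a known device;
see \cite{Do,GT}. As noted in \cite{Be}, the results of \cite{GT}
give locally generic fast growth for single smooth area-preserving maps.
Non-degeneracy is proved by transversality, as in \cite{Ro}.
The results we quote are the Birkhoff normal form,
Moser's invariant curve theorem, and the Sard--Smale theorem.

From now on, $(\gamma_n)_{n \geq 1}$ is fixed. We call $f$ {\it $m$-rich} if
\begin{equation*}
 \min\{\#\Per_h(f,n),\#\Per_e(f,n)\} \geq n\gamma_n
 \quad \text{for some } n \geq m.
\end{equation*}
Since hyperbolic and elliptic points persist, this condition is $C^1$-open
among area-preserving maps.
A map that is $m$-rich for all $m$ satisfies \eqref{eqn:fast}.

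Both proofs use generating functions.
Let $H$ be a smooth function on $\TT^2$, or a compactly supported one
on $\RR^2$, with $|H_{xy}|<1$.
The maps $A_H(x,y)=(x,y+H_x)$ and $B_H(x,y)=(x+H_y,y)$ are diffeomorphisms
with the same Jacobian $1+H_{xy}$.
Hence $G_H=B_H \circ A_H^{-1}$ preserves area.
The point $(x',y')=G_H(x,y)$ is determined by
\begin{equation}
\label{eqn:generating}
 x'=x+H_y(x,y'), \qquad y=y'+H_x(x,y').
\end{equation}

\section{Smooth case}
\label{sec:smooth}
We first recall the Birkhoff normal form (see \cite[\S 23]{SM}).
In Darboux coordinates we write $z=x+iy=\sqrt{I/\pi}\,e^{2\pi i\vphi}$.
Suppose that $f$ has an elliptic fixed point with eigenvalues
$e^{\pm 2\pi i\theta}$, that $N \geq 4$, and that
\begin{equation}
\label{eqn:nonresonance}
 j\theta \notin \ZZ \qquad (j=1,\dots,N).
\end{equation}
Then there are Darboux coordinates centered at this point
and a real polynomial $\rho$ such that
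\begin{equation}
\label{eqn:Birkhoff}
 f(z)=e^{2\pi i\rho(I)}z+O(|z|^N).
\end{equation}
Starting from a given chart, one makes an affine change that turns
the derivative into a rotation, and then finitely many non-linear changes.
The latter are computed from Taylor coefficients, dividing only by
the numbers $1-e^{2\pi ij\theta}$ with $0<|j| \leq N$.
So the coordinates and $\rho$ depend smoothly on parameters
wherever \eqref{eqn:nonresonance} holds.
The invariant $\rho'(0)$ depends continuously on the $3$-jet of $f$.

We call the fixed point a {\it twist point}
if \eqref{eqn:nonresonance} holds for $N=4$ and $\rho'(0) \neq 0$.
Twist points persist under perturbation.
They occur on every surface: take the time-one map of a Hamiltonian
equal to $\sqrt{2}\,I+I^2$ near the center of a chart.
Thus Theorem \ref{thm:main smooth} follows from the next statement.

\begin{thm}
\label{thm:smooth}
If $f_0 \in \Diff^\infty_\Omega(\Sigma)$ has a twist point,
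then the conclusion of Theorem \ref{thm:main smooth} holds
for every sufficiently small open neighborhood $\cU$ of $f_0$.
\end{thm}

Take $\cU$ so small that the twist point continues throughout $\cU$
inside one Darboux chart, and fix $\Delta$.
Let $\cV_m$ be the set of families in $\cU$ such that
\begin{equation*}
 \Leb\{\mu \in \Delta \mid f_\mu \text{ is not $m$-rich}\}<1/m.
\end{equation*}

\begin{prop}
\label{prop:smooth}
For every $m \geq 1$, the set $\cV_m$ is dense
in the space of families in $\cU$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:smooth}
 from Proposition \ref{prop:smooth}]
If $f_\mu$ is $m$-rich for all $\mu$ in a compact set,
the same holds for nearby families. So $\cV_m$ is open,
and $\bigcap_m \cV_m$ is residual.
For a family in this intersection, the set of $\mu$ for which $f_\mu$
is not $m$-rich increases with $m$, while its measure tends to zero.
Hence all these sets are null.
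\end{proof}

To prove the proposition, we first make most members of a family
integrable near the twist point.

\begin{lemma}
\label{lemma:integrable}
Every non-empty open set $\cV$ of families in $\cU$
contains a family $(f_\mu)$ with the following property.
There are a compact set $\Delta' \subset \Delta$ with
$\Leb(\Delta \setminus \Delta')<1/m$,
a smooth family of Darboux charts defined for $\mu$ near $\Delta'$,
and constants $I_0,c>0$ such that
\begin{equation*}
 f_\mu(\vphi,I)=(\vphi+\rho_\mu(I),I), \qquad c \leq |\rho_\mu'(I)| \leq 1/c
\end{equation*}
for $\mu \in \Delta'$ and $0<I \leq I_0$.
\end{lemma}
\begin{proof}
Take a family in $\cV$, and charts in which the derivative
at the twist point is the rotation by $2\pi\theta(\mu)$.
Compose $f_\mu$ with a Hamiltonian flow, smooth in $\mu$,
that equals $z \mapsto e^{2\pi it}z$ near the origin.
This replaces $\theta$ by $\theta+t$.
Only countably many level sets of $\theta$ have positive measure.
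So, after such a change with a suitable small $t$,
we may assume that $\theta(\mu)$ is irrational for almost every $\mu$.

Choose $r \geq 3$ such that $\cV$ contains a $C^r$ neighborhood of this family,
and put $N=r+1$.
The parameters satisfying \eqref{eqn:nonresonance} form an open subset $D$
of $\Delta$ of full measure.
Choose a compact set $\Delta' \subset D$ with
$\Leb(\Delta \setminus \Delta')<1/m$,
and a smooth function $\chi$ with compact support in $D$
that equals $1$ on $\Delta'$.
By \eqref{eqn:Birkhoff}, for $\mu \in D$ we have
\begin{equation*}
 f_\mu=T_\mu \circ R_\mu, \qquad
 T_\mu(z)=e^{2\pi i\rho_\mu(I)}z, \qquad R_\mu(z)=z+O(|z|^N).
\end{equation*}
Write $(x',y')=R_\mu(x,y)$.
Since $R_\mu$ preserves area, the form $(y-y')\,dx+(x'-x)\,dy'$ is closed.
In the coordinates $(x,y')$ it has a primitive $S_\mu=O(|z|^{N+1})$,
smooth in $\mu$, and $S_\mu$ generates $R_\mu$ by \eqref{eqn:generating}.

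Let $b$ be a bump function on $\RR^2$ equal to $1$ near the origin, and put
\begin{equation*}
 H_\mu(z)=\chi(\mu)\,b(z/\delta)\,S_\mu(z).
\end{equation*}
Its $C^{r+1}$ norm in $(z,\mu)$ is $O(\delta^{N-r})=O(\delta)$.
Extend $G_{H_\mu}$ to $\Sigma$ by the identity.
For small $\delta$, the family $(f_\mu \circ G_{H_\mu}^{-1})$ lies in $\cV$.
For $\mu \in \Delta'$, it equals $T_\mu$ on a disk independent of $\mu$.
The bounds on $\rho_\mu'$ hold for small $I_0$,
because $\rho_\mu'(0) \neq 0$ and $\Delta'$ is compact.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
It suffices to approximate a family given by Lemma \ref{lemma:integrable}.
Put $J=[I_0/3,2I_0/3]$, fix a prime $q>\max\{m,6/(cI_0)\}$,
and put $k=q\gamma_q$.
For $\mu \in \Delta'$, the interval $\rho_\mu(J)$ is longer than $2/q$.
So there is $I_\mu \in J$ such that $\rho_\mu(I_\mu)$
is a fraction $p_\mu/q$ in lowest terms.

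Cut off a constant multiple of the Hamiltonian $\cos 2\pi k\vphi$
in $I$ and in $\mu$. For small $\eps>0$, its time-$\eps$ map gives a family
$(\Phi_\mu)$, arbitrarily close to the identity, such that
\begin{equation*}
 \Phi_\mu(\vphi,I)=(\vphi,\,I+\eps\sin 2\pi k\vphi)
\end{equation*}
for $\mu \in \Delta'$ and $I$ near $J$.
The $2k$ points $z_j=(j/2k,I_\mu)$, $j \in \ZZ/2k\ZZ$,
are fixed by $\Phi_\mu$.
The map $f_\mu \circ \Phi_\mu$ sends $z_j$ to $z_{j+2p_\mu\gamma_q}$,
so each $z_j$ has least period $q$. The derivative at $z_j$ is
\begin{equation*}
 M_j=\begin{pmatrix} 1 & \rho_\mu'(I_\mu) \\ 0 & 1 \end{pmatrix}
 \begin{pmatrix} 1 & 0 \\ (-1)^j 2\pi k\eps & 1 \end{pmatrix},
 \qquad \tr M_j=2+(-1)^j 2\pi k\eps\rho_\mu'(I_\mu).
\end{equation*}
The parity of $j$ is constant along orbits,
so the $q$-th iterate has derivative $M_j^q$ at $z_j$.
For one parity, $\tr M_j>2$ and $z_j$ is hyperbolic.
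For the other, $2\cos(\pi/q)<\tr M_j<2$ once $\eps$ is small,
uniformly in $\mu \in \Delta'$, and $z_j$ is elliptic.
Thus $f_\mu \circ \Phi_\mu$ is $m$-rich for every $\mu \in \Delta'$.
\end{proof}

\section{Real analytic case}
\label{sec:analytic}
A {\it rotation graph} of $f \in \Ham^\omega(\TT^2)$ with angle $\theta$
is a map $\psi(x)=(\xi(x),g(\xi(x)))$ from $S^1$ to $\TT^2$ such that
\begin{equation*}
 f \circ \psi(x)=\psi(x+\theta).
\end{equation*}
Here $\xi$ is an orientation-preserving real-analytic diffeomorphism of $S^1$,
and $g:S^1 \to \RR$ is real-analytic.
We call $\psi$ a {\it KAM curve} if, in addition, $\theta$ is Diophantine
and the first component $f_1$ of $f$ satisfies $\del_y f_1>0$ along $\psi$.
Let $\cU_*$ be the set of maps that have a KAM curve.
Theorem \ref{thm:main analytic} is the combination of the next two statements.

\begin{thm}
\label{thm:analytic}
If $f \in \Ham^\omega(\TT^2)$ has a rotation graph,
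then every neighborhood of $f$ contains a map that satisfies \eqref{eqn:fast}
and has only non-degenerate periodic points.
\end{thm}

\begin{prop}
\label{prop:open}
The set $\cU_*$ is non-empty and open.
\end{prop}

Note that Theorem \ref{thm:analytic} has no arithmetic hypothesis
and no twist hypothesis.

\subsection{The $C^\omega$ topology and the space of perturbations}
\label{subsec:topology}
For an open neighborhood $U$ of $\TT^2$ in $\CC^2/\ZZ^2$,
let $\Ham^\omega_U(\TT^2)$ consist of the maps in $\Ham^\omega(\TT^2)$
that extend holomorphically to $U$,
with the topology of locally uniform convergence on $U$.
As in \cite{As}, a subset of $\Ham^\omega(\TT^2)$ is open when its intersection
with each $\Ham^\omega_U(\TT^2)$ is open.

Let $\psi$ be a rotation graph of $f$. We begin by straightening it.
Using a lift of $\xi$, put $\xi_s=(1-s)\id+s\xi$
and $v_s=(\del_s\xi_s) \circ \xi_s^{-1}$.
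The Hamiltonian $v_s(x)\sin(2\pi y)/2\pi$ has vector field
$(v_s(x),-v_s'(x)y)+O(y^2)$,
so its time-one map is $(\xi(x),y/\xi'(x))+O(y^2)$.
Following this map by the shear $(x,y+g(x))$, we get a real-analytic
area-preserving diffeomorphism $h$ of $\TT^2$ with
\begin{equation*}
 h(x,y)=\psi(x)+(0,y/\xi'(x))+O(y^2).
\end{equation*}
The map $F=h^{-1} \circ f \circ h$ rotates the circle $C=S^1 \times \{0\}$
and preserves area. Hence
\begin{equation}
\label{eqn:F}
 F(x,y)=(x+\theta+a(x)y,\;y)+O(y^2),
 \qquad a(x)=\frac{\del_y f_1(\psi(x))}{\xi'(x)\,\xi'(x+\theta)}.
\end{equation}

For a function on $\TT^2$ with Fourier coefficients $H_{jl}$, put
\begin{equation*}
 \|H\|=\sum_{j,l \in \ZZ}|H_{jl}|\,e^{2\pi\sigma(|j|+|l|)}.
\end{equation*}
We use the same norm for functions of one variable,
and fix $\sigma>0$ so small that $\|a\|<\infty$.
Let $E$ be the separable Banach space of real functions $H$ on $\TT^2$
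such that $\|H\|<\infty$ and
\begin{equation*}
 H(x,y)=ty+\tfrac{1}{2}u(x)y^2+O(y^3)
\end{equation*}
for some constant $t$ and some function $u$.
The coefficients of $u$ are $-4\pi^2\sum_l l^2H_{jl}$, so $\|u\|<\infty$.
Fix an open ball $\cB$ about $0$ in $E$ on which $|H_{xy}|<1$, and put
\begin{equation*}
 F_H=G_H \circ F \qquad (H \in \cB).
\end{equation*}
By the implicit function theorem, $F_H(z)$ is $C^\infty$ in $(H,z)$.
From \eqref{eqn:generating} we get $G_H(x,y)=(x+t+u(x)y,\,y)+O(y^2)$.
Therefore
\begin{equation}
\label{eqn:FH}
 F_H(x,y)=(x+\theta_H+a_H(x)y,\;y)+O(y^2),
\end{equation}
where $\theta_H=\theta+t$ and $a_H(x)=a(x)+u(x+\theta)$.
In particular, every $F_H$ rotates $C$, and $\|a_H\|<\infty$.
The angle and the twist can be changed independently:
\begin{enumerate}
\item[(A)] Adding $\tau\sin(2\pi y)/2\pi$ to $H$
adds $\tau$ to $\theta_H$ and leaves $a_H$ unchanged.
\item[(B)] Adding $v(x-\theta)\sin^2(\pi y)/2\pi^2$ to $H$
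adds $v$ to $a_H$ and leaves $\theta_H$ unchanged.
The norm of this perturbation is a constant times $\|v\|$.
\end{enumerate}

We also need the derivative of $G_H$ in $H$. Write $X_K=(K_y,-K_x)$.
Then
\begin{equation}
\label{eqn:variation}
 \left.\frac{d}{ds}\right|_{s=0}G_{H+sL}=X_K \circ G_H,
 \qquad K=L \circ B_H^{-1}.
\end{equation}
Indeed, differentiating \eqref{eqn:generating} in $s$ gives
$(1+H_{xy})\dot{y}'=-L_x$ and $\dot{x}'=L_y+H_{yy}\dot{y}'$.
Differentiating $L=K \circ B_H$ gives
$L_x=(1+H_{xy})K_x$ and $L_y=H_{yy}K_x+K_y$.
Together these yield $(\dot{x}',\dot{y}')=(K_y,-K_x)$.

\begin{lemma}
\label{lemma:continuity}
For $H \in \cB$, the map $f_H=h \circ F_H \circ h^{-1}$ belongs to
$\Ham^\omega(\TT^2)$. Any given neighborhood of $f$ contains $f_H$
for all sufficiently small $H$.
\end{lemma}
\begin{proof}
We have $f_H=(h \circ G_H \circ h^{-1}) \circ f$.
By \eqref{eqn:variation}, the first factor is the time-one map of the
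real-analytic Hamiltonian $H \circ B_{sH}^{-1} \circ h^{-1}$, $0 \leq s \leq 1$.
The function $H$ is holomorphic and bounded by $\|H\|$ on
$\{|\Img x|,|\Img y|<\sigma\}$.
For small $H$, Cauchy's estimates and the contraction principle solve
\eqref{eqn:generating} on $\{|\Img x|,|\Img y|<\sigma/2\}$,
and $G_H \to \id$ uniformly there as $H \to 0$.
Hence $f_H \to f$ in $\Ham^\omega_U(\TT^2)$ for one sufficiently small $U$.
\end{proof}

\subsection{Periodic points beside the circle}
\label{subsec:averaging}
The following lemma is the source of the periodic points.

\begin{lemma}
\label{lemma:averaging}
Let $p/q$ be a fraction in lowest terms, and let $T_\eps$ be
area-preserving maps defined near $C$, smooth in $(\eps,x,y)$, of the form
\begin{equation*}
 T_\eps(x,y)=(x+p/q-\eps+\alpha(x)y,\;y)+O(y^2).
\end{equation*}
Put $\bar\alpha(x)=q^{-1}\sum_{j=0}^{q-1}\alpha(x+j/q)$.
Suppose that $\bar\alpha'(x_0)=0$ and $\bar\alpha(x_0)\bar\alpha''(x_0) \neq 0$.
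Then, for small $\eps>0$, the map $T_\eps$ has a point of least period $q$
that tends to $(x_0,0)$ as $\eps \to 0$.
This point is elliptic if $\bar\alpha(x_0)\bar\alpha''(x_0)>0$,
and hyperbolic otherwise.
\end{lemma}
\begin{proof}
Since $\det DT_\eps=1$, the second component of $T_\eps$ is
$y-\frac{1}{2}\alpha'(x)y^2+O(y^3)$.
After the substitution $y=\eps w$, the map becomes
\begin{equation*}
 (x,w) \mapsto (x+p/q,\,w)
 +\eps\left(\alpha(x)w-1,\;-\tfrac{1}{2}\alpha'(x)w^2\right)+O(\eps^2),
\end{equation*}
which is smooth in $(\eps,x,w)$ also at $\eps=0$.
On a bounded range of $w$, its $q$-th iterate is therefore
$\id+\eps qV_\eps$, where $V_\eps$ is smooth in $(\eps,x,w)$ and
\begin{equation*}
 V_0(x,w)=\left(\bar\alpha(x)w-1,\;-\tfrac{1}{2}\bar\alpha'(x)w^2\right).
\end{equation*}
At $(x_0,1/\bar\alpha(x_0))$ we have $V_0=0$ and
$\det DV_0=\bar\alpha''(x_0)/(2\bar\alpha(x_0)) \neq 0$.
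By the implicit function theorem, this zero continues to a zero of $V_\eps$,
that is, to a fixed point of $T_\eps^q$.
Its least period is $q$, because $T_\eps^j$ moves $x$ by nearly $jp/q$.
At this point
\begin{equation*}
 2-\tr DT_\eps^q=\det(DT_\eps^q-\id)=\eps^2q^2\det DV_\eps.
\end{equation*}
The right side is small and has the sign of
$\bar\alpha(x_0)\bar\alpha''(x_0)$.
\end{proof}

\begin{prop}
\label{prop:rich}
For every $m \geq 1$, the set of $H \in \cB$ such that $F_H$ is $m$-rich
is open and dense in $\cB$.
\end{prop}
\begin{proof}
Openness follows from the $C^1$ continuity of $H \mapsto F_H$.
For density, we make four successive changes to a given $H$,
each as small as we wish.

First, since $\|a_H\|<\infty$, we can use (B) to remove the tail of
the Fourier series of $a_H$ and to adjust its mean.
Then $a_H$ is a trigonometric polynomial, of degree $d$ say,
with mean $c \neq 0$.
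Second, we use (A) to make $\theta_H$ a fraction $p/q$ in lowest terms
with $q>\max\{d,m\}$.
Third, we put $k=q\gamma_q$ and use (B) to add $\delta\cos 2\pi kx$ to $a_H$,
where $0<\delta<|c|$ is small.
Since $q>d$ and $q$ divides $k$, the average of the new twist is
\begin{equation*}
 \bar{a}_H(x)=c+\delta\cos 2\pi kx.
\end{equation*}
It has no zeros, and it has $k$ non-degenerate maxima
and $k$ non-degenerate minima.
Fourth, we use (A) with $\tau=-\eps$.
By \eqref{eqn:FH} and Lemma \ref{lemma:averaging}, for small $\eps>0$
the resulting map has at least $k$ hyperbolic and $k$ elliptic points
of least period $q$. So it is $m$-rich.
\end{proof}

\subsection{Proof for the real-analytic case}
\label{subsec:analytic}
It remains to exclude degenerate periodic points.
We use the Sard--Smale theorem \cite{Sm}:
the critical values of a $C^\infty$ Fredholm map
between second countable Banach manifolds form a meager set.
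In particular, such a map has meager image if its index is negative.

\begin{prop}
\label{prop:non-degenerate}
For generic $H \in \cB$, all periodic points of $F_H$ are non-degenerate.
\end{prop}
\begin{proof}
Outside countably many affine hyperplanes of $E$,
the angle $\theta_H$ is irrational, and $C$ contains no periodic point.

Fix $n \geq 1$. Let $W$ be the open set of pairs
$(H,z) \in \cB \times (\TT^2 \setminus C)$ for which
the points $z_j=F_H^j(z)$, $1 \leq j \leq n$, are distinct.
We claim that the map
\begin{equation*}
 \Theta:W \to \TT^2 \times SL(2,\RR), \qquad
 \Theta(H,z)=\left(F_H^n(z)-z,\;(DF_H^n)_z\right)
\end{equation*}
is a submersion.
The space $E$ contains $L=P(x,y)\sin^2\pi y$
for every real trigonometric polynomial $P$.
These functions realize arbitrary $2$-jets on any finite set disjoint from $C$.
Both $F_H$ and $B_H$ preserve $C$.
So we can choose $L$ such that $K=L \circ B_H^{-1}$ has zero $2$-jet
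at $z_1,\dots,z_{n-1}$ and any prescribed $2$-jet at $z_n$.
By \eqref{eqn:variation} and the chain rule,
the derivative of $\Theta$ in the direction $(L,0)$ is
\begin{equation*}
 \left(X_K(z_n),\;(DX_K)_{z_n}(DF_H^n)_z\right).
\end{equation*}
Here $X_K(z_n)$ is an arbitrary vector and $(DX_K)_{z_n}$
is an arbitrary traceless matrix. This proves the claim.

The matrices of trace $\pm 2$ in $SL(2,\RR)$ form
a smooth surface together with the two points $\pm\id$.
Hence $\Theta^{-1}(\{0\} \times \{|\tr|=2\})$ is a union of two submanifolds
of $W$ of codimension at least $3$.
Since $\dim\TT^2=2$, their projections to $\cB$
are Fredholm maps of negative index, and have meager images.
These images contain every $H$ for which $F_H$ has
a degenerate point of least period $n$ outside $C$.
Taking the union over $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
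By Propositions \ref{prop:rich} and \ref{prop:non-degenerate}
and Baire's theorem in $\cB$, there are arbitrarily small $H$
such that $F_H$ is $m$-rich for all $m$
and has only non-degenerate periodic points.
The conjugate map $f_H$ has the same properties.
By Lemma \ref{lemma:continuity}, it lies in any given neighborhood of $f$
when $H$ is small enough.
\end{proof}

\subsection{Persistence of KAM curves}
\label{subsec:KAM}
Proposition \ref{prop:open} is the classical persistence of KAM curves,
and we need no control on the complex domain of the new curve.
For completeness we derive it from Moser's invariant curve theorem,
in the following form proved in \cite[\S\S 32--33]{SM}
(see also \cite[Theorem 3.2]{As}).
Let $V(r,\delta)$ be the set of $(x,y) \in (\CC/\ZZ) \times \CC$
with $|\Img x|<r$ and $|y|<\delta$.

\begin{thm}[Moser]
\label{thm:KAM}
Let $\theta$ be Diophantine, $c,\eta>0$, and $0<r<1$.
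The following holds for all sufficiently small $\delta>0$.
Let $T:V(r,\delta) \to (\CC/\ZZ) \times \CC$ be holomorphic
and real on real points, with
\begin{equation}
\label{eqn:small}
 \sup_{V(r,\delta)}|T(x,y)-(x+\theta+cy,\,y)|<\delta^{3/2}.
\end{equation}
Suppose that the graph of each continuous function $S^1 \to (-\delta,\delta)$
meets its image under $T$.
Then there is a holomorphic map $\zeta:\{|\Img x|<r/2\} \to V(r,\delta)$,
real on $S^1$, with $T \circ \zeta(x)=\zeta(x+\theta)$
and $|\zeta(x)-(x,0)|<\eta$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:open}]
The Hamiltonian map $(x+\sin 2\pi y,\,y)$ has horizontal KAM curves,
so $\cU_*$ is non-empty.

Let $f \in \Ham^\omega_U(\TT^2)$ have a KAM curve $\psi$.
In \eqref{eqn:F} we then have $a>0$, so the mean $c$ of $a$ is positive.
Since $\theta$ is Diophantine, Fourier series give a real-analytic solution of
$\beta(x+\theta)-\beta(x)=a(x)-c$.
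With $\Psi(x,y)=h(x+\beta(x)y,\,y)$, we obtain
\begin{equation*}
 \Psi^{-1} \circ f \circ \Psi(x,y)=(x+\theta+cy,\,y)+O(y^2)
\end{equation*}
on a complex neighborhood of $C$.
Fix small $r$, then small $\eta$, and then small $\delta$.
The map $T=\Psi^{-1} \circ \hat{f} \circ \Psi$ satisfies \eqref{eqn:small}
for $\hat{f}=f$, and hence for all $\hat{f}$ near $f$ in $\Ham^\omega_U(\TT^2)$.

To check the intersection hypothesis, consider the flux
of a lift of $\hat{f}$ to $S^1 \times \RR$,
that is, the signed area between an essential circle and its image.
It is zero for the lift given by a Hamiltonian isotopy,
so it is an integer for every lift.
The lift that nearly preserves the graph of $g$ has small flux, hence zero flux.
Under this lift every essential circle meets its image, as required.

Theorem \ref{thm:KAM} now gives a curve $\Psi \circ \zeta$
on which $\hat{f}$ acts as the rotation by $\theta$.
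By Cauchy's estimates it is $C^1$-close to $\psi$, since $\eta$ is small.
So it is again a graph, and $\del_y\hat{f}_1>0$ along it.
Thus $\hat{f} \in \cU_*$, and $\cU_* \cap \Ham^\omega_U(\TT^2)$
is open for every $U$.
\end{proof}

\end{document}
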